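# Sharp causal consistency bounds for gravitational which-way detectors with internal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interferometer whose internal energy is raised in flight has been proposed as a which-way detector that escapes the usual arguments against faster-than-light signaling, unless an unknown decoherence channel intervenes. We derive this channel in linearized quantum gravity. A local interferometer with arbitrary internal quantum dynamics can show a fringe of gravitational phase $\gamma$ only with visibility at most $e^{-\gamma^2/8I}$. Here $I$ is the least graviton number that reproduces the measured curvature in the detector's causal diamond. We compute $I$ for every Newtonian field and show that the bound is sharp. We also find the optimal constant in $I\le\eta N_A$, where $N_A$ counts the gravitons emitted when the source superposition is closed. The known consistency relations correspond to $\eta=1$. The optimal $\eta$ falls as the tenth power of the distance, and it never exceeds $45\pi/4096\approx0.035$ for a quadrupole observed from a convex laboratory at rest.

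## I. Introduction

At low energies, quantum gravity is expected to reduce to the quantum field theory of linearized metric perturbations. This theory underlies the proposals to observe gravity-induced entanglement [1,2], and thought experiments test its consistency. In the best known of these, one party measures the Newtonian field of a mass superposition while another, at spacelike separation, checks the coherence of that superposition [3]. Belenchia et al. [4] estimated that graviton emission and vacuum fluctuations together prevent a paradox.

Gravity also couples to internal energy [5], which has no counterpart in electrodynamics. Van Manen, Döner and Großardt [6] used this to design a detector that is light while it accelerates and heavy while it collects its phase. They found that the Planck-scale estimates no longer exclude faster-than-light signals. They conjectured that the "virtual quadrupole" created by exciting a delocalized particle causes decoherence, but left the mechanism open.

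General arguments already show that no signal can be sent. Danielson, Satishchandran and Wald [7] proved that the which-way information of any spacelike separated observer is bounded by the decoherence due to the source's own radiation. For detectors with classical branch trajectories, Sugiyama, Matsumura and Yamamoto [8] derived a trade-off from the Robertson inequality; see also Refs. [9,10]. Pang and Chen [11] related sensitivity, radiation and decoherence for laser interferometers. More recently, optimal recovery of coherence has been studied for horizons [12], and Fröb and Much [13] have developed quantum estimation theory for local regions, with an explicit solution for a scalar field in a wedge. These works do not say how much a bounded laboratory can learn about a Newtonian field, or how much coherence a detector with general internal dynamics must lose.

Here we answer both questions with optimal constants. The first answer is an exact multipole formula. The second proves the conjecture of Ref. [6] within linearized gravity, without a model of the atom or of the light that excites it. Together they strengthen the inequalities of Refs. [7,8] by a geometric factor, which is at least 28.9 for a quadrupole source.

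Section II recalls the thought experiment and determines the graviton content of a Newtonian field in a bounded region. Section III derives the limits on detection, and Sec. IV discusses their scope. The longer calculations are in the appendices. We set $G=c=\hbar=1$.

## II. Newtonian which-way detection in a bounded region

Alice has adiabatically prepared a superposition of two mass distributions. Let $\delta T_A^{\mu\nu}$ be the difference of the stress-energy tensors of her branches, apparatus included. We take it to be smooth, conserved and supported in $r\le a$. It is static, with $\delta T_A^{0i}=0$, for $t\le-T/2$, and it vanishes for $t\ge T/2$. The superposition is thus closed within the causal diamond
$$\mathcal O_A=\{|t|+r\le R_A\},\qquad R_A=a+T/2 .$$
The radiation states of the two branches differ by a coherent displacement containing $N_A$ gravitons, so Alice's visibility is $V_A=e^{-N_A/2}$.

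Bob works in an open diamond $\mathcal O_B$ of radius $R_B$. It is at rest relative to $\mathcal O_A$, spacelike separated from it, and centered at distance $D\ge R_A+R_B$. A laboratory of radius $b$ that operates for a time $\tau$ fits into a diamond with $R_B=b+\tau/2$. Depending on Alice's branch, Bob is exposed to a static potential $\Phi_0$ or $\Phi_0+\Phi$. For the quadrupoles $Q_0\pm\Delta Q$ of Ref. [6] we take $\Phi=-2\Delta Q\,P_2(\cos\vartheta)/r^3$, with the axis pointing at Bob.

Let $F=\mathrm{Tr}|\sqrt{\rho_0}\sqrt{\rho_1}|$ be the fidelity of Bob's two possible records. If he uses an interferometer, let $\gamma$ be the phase shift caused by $\Phi$, and let $V_B$ be his visibility. For classical branches, $V_B=e^{-N_B/2}$. The results of Refs. [7] and [8] then read, respectively,
$$F\ge V_A,\qquad N_AN_B\ge\gamma^2/4 .\tag{1}$$
The protocol of Ref. [6] aims at $\gamma=\pi$ with $V_A$ and $V_B$ both of order one. It does so by raising the energy of Bob's particle from $E_0$ to $E_1$ during its free flight.

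### A. Local detectors

We write $|f\rangle$ for the coherent graviton state of a free wave $f$, and $\|f\|^2$ for its mean graviton number. Bob operates in a classical background, with the quantum fluctuations of the metric in their vacuum state. We assume two things about his detector.

* **(Q)** If the background is a free wave $f$, his record is the output of a fixed quantum channel applied to $|f\rangle$.
* **(L)** The record depends on the background only through its linearized curvature in $\mathcal O_B$.

Assumption (Q) is quantum mechanics for an apparatus that starts uncorrelated with the field. Assumption (L) expresses confinement to $\mathcal O_B$ together with gauge invariance, because a perturbation without curvature in a convex region is pure gauge there.

Both hold for classical branches whose stress-energy difference is conserved and supported in $\mathcal O_B$. They also hold for any coupling $-\int\hat K_{ij}\mathcal E_{ij}\,d^4x$ to the tidal field $\mathcal E_{ij}=R_{0i0j}$, with operator-valued $\hat K_{ij}$ supported in $\mathcal O_B$. In that case a coherent displacement merely adds the classical curvature to $\mathcal E_{ij}$ in each term of the Dyson series. We place no restriction on the detector's energy, level structure or backreaction on the field.

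By an interferometer we mean a detector whose two arms are labeled by a conserved spin. Each arm has its own unitary $W_\pm$, which acts on the gravitons and on all remaining matter, including internal levels and photons. Averaging $W_-^\dagger W_+$ over the initial state of that matter gives an operator $Z$ on the graviton Fock space. The final spin coherence is
$$C=\langle f|Z|f\rangle,\qquad\|Z\|\le1,\tag{2}$$
and the visibility is $|C|$.

The phase found in Ref. [6] is proportional to $\nabla\Phi$, and so does not satisfy (L) on its own. A particle of time-dependent mass is not a conserved source, and a closed apparatus cannot sense a uniform field [14]. The light that delivers the energy and the recoil of the apparatus must be included. Our bounds cover every local way of including them.

### B. Graviton content of a Newtonian field

Let $\Phi$ be harmonic near a closed ball of radius $R$. Expand it about the center as $\Phi=\sum_\ell\Phi_\ell$, where $\Phi_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. Define $I$ as the minimum of $\|f\|^2$ over all free waves that have the same curvature as $\Phi$ in the diamond of radius $R$. Minimizing over the field outside a region is the idea used for horizons and wedges in Refs. [12,13].

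We use the constants
$$c_n=\frac{(2n-1)!!}{(2n)!!},\qquad\theta_n=\pi n\,c_n^2,\qquad\nu_\ell=\frac{(\ell-1)\ell}{(\ell+1)(\ell+2)} .\tag{3}$$
Since $\theta_{n+1}/\theta_n=(2n+1)^2/[4n(n+1)]>1$, Wallis' formula shows that $\theta_n$ increases to 1. In Appendix B we construct the minimizing wave $f_*$ and prove that
$$\boxed{\,I=\frac1{8\pi}\sum_{\ell\ge2}\theta_{\ell+1}\,\nu_\ell\oint\Phi_\ell^2\,dA\,}\tag{4}$$
where the integrals extend over the boundary of the ball. It follows that $I\le\oint\Phi^2dA/8\pi$. The lowest term involves the tidal field at the center:
$$I=\frac{5\pi}{6144}\,R^6\,\mathcal E_{ij}\mathcal E_{ij}+\dots\tag{5}$$

For Alice's quadrupole and $R=R_B$, the series sums to (Appendix D)
$$I=\frac{45\pi}{64}\,\frac{\Delta Q^2R_B^6}{D^{10}}\;{}_3F_2\!\left(\tfrac52,\tfrac72,5;\,3,4;\,\frac{R_B^2}{D^2}\right).\tag{6}$$
The test-particle estimate of Ref. [4] corresponds to a squared signal-to-noise ratio of order $\Delta Q^2R_B^4/D^8$. For $R_B\ll D$, Eq. (6) is smaller by a factor of order $(R_B/D)^2$.

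## III. Limits on field detection with internal energy

### A. Distinguishability and visibility

Expose Bob's detector to the potentials $\Phi_0+\lambda\Phi$ with $\lambda$ real, and let $I>0$ be given by Eq. (4) with $R=R_B$. We show the following.

For every detector satisfying (Q) and (L), the records at $\lambda=0$ and $\lambda=1$ have fidelity $F$ and trace distance $\mathcal D$ with
$$F\ge e^{-I/2},\qquad\mathcal D^2\le1-e^{-I}.\tag{7}$$
For every such interferometer that shows a fringe $C(\lambda)=V_Be^{i(\gamma\lambda+\varphi)}$,
$$\boxed{\,V_B\le\exp\!\left(-\frac{\gamma^2}{8I}\right)}\tag{8}$$
The fringe need not be exact or persist for all $\lambda$. If $V_B\le1$ and $|C(\lambda)-V_Be^{i(\gamma\lambda+\varphi)}|\le\epsilon V_B$ for $|\lambda|\le\Lambda$, then
$$(1-\epsilon)\,V_B\le3\exp\!\left(-\frac{\gamma^2}{8I+2|\gamma|/\Lambda}\right).\tag{9}$$

To prove these statements, use (L) to replace the potential by the free wave $f_0+\lambda f_*$, where $f_0$ and $f_*$ are the minimizers for $\Phi_0$ and $\Phi$. The states at $\lambda=0$ and $\lambda=1$ have an overlap of modulus $e^{-I/2}$. A channel cannot decrease the fidelity, and $\mathcal D^2\le1-F^2$ [15]. This gives Eq. (7).

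For the interferometer, absorb the displacement by $f_0$ into $Z$. Let $\hat a^\dagger$ create a graviton in the normalized mode of $f_*$. Then
$$C(\lambda)=e^{-I\lambda^2}\langle0|e^{\lambda\sqrt I\,\hat a}\,Z\,e^{\lambda\sqrt I\,\hat a^\dagger}|0\rangle .$$
As usual for coherent-state expectation values [16], the right-hand side is an entire function of $\lambda$. The vectors on either side of $Z$ have norm $e^{I|\lambda|^2/2}$, so
$$|C(x+iy)|\le e^{-I(x^2-y^2)}\,e^{I(x^2+y^2)}=e^{2Iy^2}.\tag{10}$$

Take $\gamma>0$ without loss of generality, and let $g_s$ be the centered normal density of variance $s^2$. Shift the contour of the following integral to $\operatorname{Im}\lambda=-y$ and choose $y=\gamma/(4I+s^{-2})$:
$$\left|\int g_s(\lambda)\,e^{-i\gamma\lambda}\,C(\lambda)\,d\lambda\right|\le e^{-\gamma y+2Iy^2+y^2/2s^2}=\exp\!\left(-\frac{\gamma^2}{8I+2/s^2}\right).\tag{11}$$
For an exact fringe the left-hand side equals $V_B$, and $s\to\infty$ gives Eq. (8). For an approximate fringe it is at least $(1-\epsilon)V_B-2e^{-\Lambda^2/2s^2}$. The choice $s^2=\Lambda/\gamma$ then gives Eq. (9).

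Equation (8) and the fidelity bound in Eq. (7) are sharp. Appendix B constructs smooth conserved sources that approach them, for any prescribed $\gamma$ and in an arbitrarily thin laboratory. In particular, $4I$ is the largest Fisher information about $\lambda$ that can be obtained in $\mathcal O_B$.

Raising the internal energy can therefore increase $\gamma$, but it has no effect on $I$. Once $\gamma^2$ exceeds $8I$, the fringe disappears at least as fast as a Gaussian.

### B. Decoherence by a virtual quadrupole

When the two arms are described by classical stress-energy tensors, the lost coherence can be traced to emitted gravitons. Let $\delta T_B^{\mu\nu}$ be their difference, smooth, conserved and compactly supported in $\mathcal O_B$. In a static potential the phase is
$$\gamma=-\int\Phi\,\big(\delta T_B^{00}+\delta T_B^{kk}\big)\,d^4x .\tag{12}$$
It is determined by the time-integrated moments
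$$\mathcal M_{i_1\dots i_\ell}=\int\big(\delta T_B^{00}+\delta T_B^{kk}\big)\,x^{\langle i_1}\cdots x^{i_\ell\rangle}\,d^4x ,$$
where the brackets denote the trace-free part. The monopole and dipole vanish, because constant and linear potentials are pure gauge.

Let $q_{\ell m}$ be the same moments taken with $r^\ell Y_{\ell m}$, for real orthonormal $Y_{\ell m}$. The minimizing waves for the potentials $r^\ell Y_{\ell m}$ are mutually orthogonal. Bessel's inequality (A4) and Eq. (4) therefore give
$$N_B\ge\sum_{\ell\ge2,\,m}\frac{2\pi\,q_{\ell m}^2}{\theta_{\ell+1}\nu_\ell R_B^{2\ell+2}}=\frac{384}{5\pi}\frac{\mathcal M_{ij}\mathcal M_{ij}}{R_B^6}+\frac{2048}{21\pi}\frac{\mathcal M_{ijk}\mathcal M_{ijk}}{R_B^8}+\dots\tag{13}$$
The sources of Appendix B approach equality.

The right-hand side contains no accelerations and no rest masses. A multipole created by absorbing light has the same minimal cost as one created by moving a mass, as conjectured in Ref. [6]. The selection rule used there to forbid gravitational $2p\to1s$ decay does not prevent this. The gravitons in Eq. (13) come from the transport of energy across the interferometer, not from the atom's internal quadrupole.

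As an illustration, let the energy $\Delta E=E_1-E_0$ sit at $\pm d$ for a time $\tau_f$, and let a heavy compact apparatus at the center take up the recoil. The holding period contributes $\mathcal M_{ij}=0$ and $\mathcal M_{ijk}\mathcal M_{ijk}=\tfrac85(\Delta E\,\tau_fd^3)^2$. If we neglect the transit periods, we obtain the estimate
$$N_B\gtrsim50\left(\frac{\Delta E}{E_P}\right)^2\left(\frac{\tau_fd^3}{R_B^4}\right)^2,$$
with $E_P$ the Planck energy. For symmetric arms, the leading virtual multipole is thus an octupole. Nothing below depends on this estimate.

### C. Comparison with Alice's radiation

Expand Alice's initial potential $\Phi$ in exterior multipoles $\Phi^{(L)}\propto r^{-L-1}$ about her own center. Appendix C shows that
$$N_A\ge\frac1{8\pi}\sum_{L\ge2}\frac1{\theta_L\nu_L}\oint_{r=R_A}\big(\Phi^{(L)}\big)^2\,dA ,\tag{14}$$
and that equality can be approached at fixed $R_A$. No slow-motion approximation is involved. For the quadrupole above, the bound is $128\,\Delta Q^2/(15\pi R_A^4)$.

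Set $\alpha=R_A/D$ and $\beta=R_B/D$. Comparing Eqs. (4) and (14), we prove in Appendix D that every source of the class in Sec. II obeys
$$I\le\eta\,N_A .\tag{15}$$
The optimal constant is the squared operator norm $\eta=\|X\|^2$ of the matrix
$$X_{\ell L}=\sqrt{\theta_{\ell+1}\nu_\ell\,\theta_L\nu_L\,\frac{2L+1}{2\ell+1}}\;\binom{\ell+L}{L}\,\beta^{\ell+1}\alpha^L,\qquad\ell,L\ge2 .\tag{16}$$
For every geometry,
$$\eta\le e^{-4\mu},\qquad\cosh\mu=\frac{D^2-R_A^2-R_B^2}{2R_AR_B},\quad\mu\ge0 .\tag{17}$$
Hence $\eta<1$ as soon as $D>R_A+R_B$. At large distance,
$$\eta=\frac{675\pi^2}{8192}\,\frac{R_A^4R_B^6}{D^{10}}\,\big[1+O(\alpha^2+\beta^2)\big].\tag{18}$$
If $\Phi$ is a pure quadrupole, of any shape and orientation, $\eta$ may be replaced by
$$\eta_2=\frac{45\pi}{4096}\left(\frac{R_A}{D-R_B}\right)^4\le\frac{45\pi}{4096}.\tag{19}$$
This constant is approached when $R_B\to\infty$ at fixed $D-R_B$.

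The value $45\pi/4096$ applies to every bounded convex laboratory at rest whose operation is strictly spacelike separated from $\mathcal O_A$. To see this, choose the $z$ axis through the point of the laboratory closest to Alice. By convexity, the operation is confined to a compact subset of the wedge $z>R_A+|t|$. This subset lies in the diamond with $R_B=D-R_A$ once $D$ is large enough.

Combining Eq. (15) with Eqs. (7) and (8) yields
$$\boxed{\,F\ge V_A^{\,\eta},\qquad\ln V_A\,\ln V_B\ge\frac{\gamma^2}{16\,\eta}\,}\tag{20}$$
as well as $\mathcal D^2+V_A^{2\eta}\le1$. For $\eta=1$ and classical branches, Eq. (20) reduces to Eq. (1). With $\eta=\|X\|^2$, neither inequality in Eq. (20) can be improved, since equality can be approached independently on Alice's side and on Bob's.

The protocol of Ref. [6] uses a quadrupole source and a fringe with $\gamma=\pi$. In any convex laboratory of the kind just described, it is subject to
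$$V_B\le\exp\!\left(-\frac{512\pi}{45\,N_A}\right).\tag{21}$$
If Alice emits at most one graviton on average, Bob's visibility is below $10^{-15}$, whatever the values of $E_0$ and $E_1$. The second relation in Eq. (1) would allow a visibility of $e^{-\pi^2/8}\approx0.29$.

## IV. Discussion

The decoherence anticipated in Ref. [6] is a consequence of linearized quantum gravity. It requires neither a new interaction nor a minimal length or time. A local detector cannot tell a Newtonian field from a free wave containing $I$ gravitons, and no measurement on so few gravitons can sustain a fringe much finer than the phase scale $\sqrt I$. For classical branches, the same limit appears as radiation from the complete conserved source.

That signaling is impossible was established in Ref. [7]. What we have added is the exact limit on Bob's measurement, a visibility bound that holds for arbitrary internal dynamics, and the optimal margin by which causality is protected. For a quadrupole observed from one side, this margin is large even when the two diamonds touch.

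The results have a definite scope. They assume a flat background, vacuum fluctuations and the locality condition (L), and they neglect the self-gravity of the laboratories. Alice's branches are classical sources, as in Refs. [4,6,7], while Bob's detector is fully quantum. Equation (19) does not cover an array of detectors that surrounds Alice. We have shown that the bounds on fidelity and visibility are optimal, but not the bound on the trace distance. Finally, the effect is far too small to limit laboratory interferometry: Eq. (13) forces appreciable decoherence only when the displaced energy is of order $E_P$ or larger.

## Appendix A: Plane-wave representation

A free wave in transverse-traceless gauge can be written as
$$h_{ij}(t,\mathbf x)=\int d\Omega\,f_{ij}(t-\mathbf n\cdot\mathbf x,\mathbf n),\qquad\|f\|^2=\frac18\int d\Omega\int_0^\infty\frac{d\omega}{\omega}\,|\hat f_{ij}|^2 .\tag{A1}$$
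Here $f_{ij}(u,\mathbf n)$ is real, traceless and transverse to $\mathbf n$, and $\hat f=\int f\,e^{i\omega u}du$. Inside the diamond $|t|+|\mathbf x|<R$, only the values of $f$ at $|u|<R$ contribute.

Let $\Pi_{ij,kl}(\mathbf n)$ be the transverse-traceless projector. A conserved source has the profile and graviton number [17]
$$S_{ij}(u,\mathbf n)=\Pi_{ij,kl}\int d^3x\,\delta T_{kl}(u+\mathbf n\cdot\mathbf x,\mathbf x),\qquad N=\frac1{2\pi^2}\int d\Omega\int_0^\infty d\omega\,\omega\,|\hat S_{ij}|^2 .\tag{A2}$$
The wave it leaves behind is $-(2/\pi)\partial_uS$, which confirms the normalization in Eq. (A1). Its phase in the wave $f$ is
$$\gamma[f]=\frac12\int h_{ij}\,\delta T_{ij}\,d^4x=\frac12\int d\Omega\,du\,f_{ij}S_{ij}=2\operatorname{Re}\langle f,f_S\rangle ,\tag{A3}$$
where $\hat f_S=(2/\pi)\,\omega\hat S$ for $\omega>0$, so that $\|f_S\|^2=N$. For mutually orthogonal waves $f_a$, Bessel's inequality gives
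$$N\ge\sum_a\frac{\gamma[f_a]^2}{4\|f_a\|^2}.\tag{A4}$$

**Angular dependence.** For a homogeneous harmonic polynomial $P$ of degree $\ell\ge2$, let
$$\mathsf Y_{ij}[P](\mathbf n)=\Pi_{ij,kl}\,\partial_k\partial_lP(\mathbf n).$$
This is the trace-free Hessian of $P$ on the unit sphere. Write $(P,P')=\int d\Omega\,PP'$. Bochner's identity gives
$$\int d\Omega\,\mathsf Y_{ij}[P]\,\mathsf Y_{ij}[P']=\frac{\sigma_\ell}{2}\,(P,P'),\qquad\sigma_\ell=(\ell-1)\ell(\ell+1)(\ell+2).\tag{A5}$$

Let $p(u)=\kappa u^\ell+\dots$ be a polynomial of degree $\ell$. We claim that the wave $p(u)\mathsf Y[P]$ has the curvature of the static potential
$$\Phi=(-1)^{\ell+1}\kappa\,k_\ell\,P,\qquad k_\ell=\frac{\pi\,\ell!\,(\ell+1)(\ell+2)}{(2\ell+1)!!}.\tag{A6}$$

The electric and magnetic parts of the curvature are symmetric trace-free tensors. Their components are polynomials of degree at most $\ell-2$ in $(t,\mathbf x)$, and they depend linearly and covariantly on $P$. Such a tensor of degree $j$ in $\mathbf x$ contains angular momenta up to $j+2$. Angular momentum $\ell$ therefore occurs only for $j=\ell-2$, where it occurs once, as $\partial_i\partial_jP$. This tensor has the wrong parity for the magnetic part, which must vanish. For the electric part $\mathcal E_{ij}=-\ddot h_{ij}/2$ we obtain
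$$-\frac{(-1)^\ell}{2}\,\kappa\,\ell(\ell-1)\int d\Omega\,(\mathbf n\cdot\mathbf x)^{\ell-2}\,\mathsf Y_{ij}[P]=w\,\partial_i\partial_jP$$
with some constant $w$.

Now apply the differential operator $(\partial_i\partial_jP)(\nabla)$ to both sides. By Eq. (A5), the left side becomes $-(-1)^\ell\kappa\,\ell!\,\sigma_\ell(P,P)/4$. The right side becomes
$$w\,\ell(\ell-1)\,P(\nabla)P=w\,\ell(\ell-1)\,\frac{(2\ell+1)!!}{4\pi}\,(P,P).$$
Solving for $w$ proves Eq. (A6). We will use $k_\ell$ through the identity
$$\frac{4^\ell k_\ell^2}{\pi^2\sigma_\ell}=\frac1{\nu_\ell(2\ell+1)^2c_\ell^2}.\tag{A7}$$

**Time dependence.** Define real profiles $p_n(u)$ by
$$\hat p_n(\omega)=\pi R\,i^nJ_{n+1}(\omega R),\qquad\omega>0 .$$
We use two standard integrals [18], valid for $n\ge0$ and $|v|<1$:
$$\int_0^\infty J_{n+1}(\omega)\,e^{-i\omega v}\,d\omega=\frac{e^{-i(n+1)\arcsin v}}{\sqrt{1-v^2}},\qquad\int_0^\infty J_{n+1}(\omega)^2\,\frac{d\omega}\omega=\frac1{2n+2}.$$
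With $v=\cos\phi$, the first gives $p_n(Rv)=\sin[(n+1)\phi]/\sin\phi$. This is the Chebyshev polynomial $U_n(v)=2^nv^n+\dots$. Together with the second integral and Eq. (A5), we have
$$p_n(u)=U_n(u/R)\ \text{ for }|u|<R,\qquad\big\|p_n\mathsf Y[P]\big\|^2=\frac{\pi^2R^2\sigma_\ell\,(P,P)}{32(n+1)}.\tag{A8}$$

## Appendix B: Wave with minimal graviton number

Consider
$$f_*=\sum_{\ell\ge2}\frac{(-1)^{\ell+1}}{k_\ell}\left(\frac R2\right)^{\ell}p_\ell(u)\,\mathsf Y[\Phi_\ell].\tag{B1}$$
By Eqs. (A6) and (A8), the $\ell$th term has the curvature of $\Phi_\ell$ inside the diamond. The terms are orthogonal. Using Eq. (A7) and $(2\ell+1)c_\ell=(2\ell+2)c_{\ell+1}$, their squared norms are
$$\frac{\nu_\ell(2\ell+1)^2c_\ell^2}{32(\ell+1)}\,R^{2\ell+2}(\Phi_\ell,\Phi_\ell)=\frac{\theta_{\ell+1}\nu_\ell}{8\pi}\oint\Phi_\ell^2\,dA .$$
The series thus converges in norm, and hence as a distribution. The terms $\Phi_0$ and $\Phi_1$ of the polynomial expansion carry no curvature. So $f_*$ reproduces the curvature of $\Phi$, and $\|f_*\|^2$ equals the right-hand side of Eq. (4).

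To show that $f_*$ is minimal, we construct sources matched to it. For any smooth symmetric tensor $K_{ij}$, the source
$$\delta T^{00}=\partial_i\partial_jK_{ij},\qquad\delta T^{0i}=-\partial_t\partial_jK_{ij},\qquad\delta T^{ij}=\partial_t^2K_{ij}\tag{B2}$$
is conserved. If $K_{ij}$ has compact support, integration by parts gives $\gamma=-\int K_{ij}\mathcal E_{ij}\,d^4x$ in any gauge. Choose
$$K_{ij}=b(t)\,(\partial_i\partial_jP)(\nabla)\,\chi(\mathbf x),$$
where $\chi\ge0$ is a radial bump function of unit integral. Then
$$\hat S=(i\omega)^\ell\,\hat b(\omega)\,\hat\chi(\omega)\,\mathsf Y[P].\tag{B3}$$

For $b$ we take $(1-t^2/R^2)_+^{\ell+1/2}$, a profile familiar from the fractional Dirichlet problem on an interval [19]. Poisson's integral [18] gives
$$\hat b(\omega)=\pi(2\ell+1)!!\,R\,\frac{J_{\ell+1}(\omega R)}{(\omega R)^{\ell+1}}.$$
For $\hat\chi=1$, the wave $f_S$ is therefore a real multiple of $p_\ell\mathsf Y[P]$.

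To obtain a smooth source inside the diamond, replace $R$ by $R-2\varepsilon$ in $b$, mollify $b$ over times less than $\varepsilon/2$, and support $\chi$ in $|\mathbf x|<\varepsilon/2$. As $\varepsilon\to0$, $f_S$ converges in norm. Indeed, dilations are strongly continuous, and the smoothing multiplies $\hat S$ by factors that are bounded by 1 and tend to 1. Finite sums over $\ell$ thus give smooth conserved sources, supported in thin tubes inside the diamond, with $f_S\to f_*$.

Let $f$ be any wave with the same curvature as $f_*$ in the diamond. These sources acquire the same phase in $f$ as in $f_*$. In the limit, Eq. (A3) gives $\operatorname{Re}\langle f,f_*\rangle=\|f_*\|^2$, and hence $\|f\|\ge\|f_*\|$. This proves Eq. (4).

The same sources satisfy $\gamma^2/4N\to I$. Rescaling them to a prescribed $\gamma$ gives $V_B=e^{-N/2}\to e^{-\gamma^2/8I}$, so Eq. (8) is sharp. The two branches can be made to obey the dominant energy condition by adding to both a sufficiently dense ball of dust at rest. For a fixed shape and fixed $N$, its mass is a fixed multiple of the Planck mass. The field then remains weak when $R$ is much larger than the Planck length.

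For the fidelity, let the momentum $\hat p$ of a pointer set the strength of the source. The field commutator is a number, so the evolution is $e^{i\hat p\hat\phi}$ with $\hat\phi=\frac12\int\hat h_{\mu\nu}\delta T^{\mu\nu}d^4x$, up to a phase quadratic in $\hat p$ that can be undone on the pointer. A well-localized pointer records $\hat\phi$. The result is normally distributed with variance $N$, and its mean is shifted by $\lambda\gamma$. The distributions for $\lambda=0$ and $\lambda=1$ have fidelity $e^{-\gamma^2/8N}\to e^{-I/2}$, and the Fisher information is $\gamma^2/N\to4I$.

## Appendix C: Minimal radiation from Alice's source

In this appendix $R=R_A$. Let $\varrho=\delta T_A^{00}+\delta T_A^{kk}$ be evaluated in the static phase, and let $Q_{Lm}=\int\varrho\,r^LY_{Lm}\,d^3x$. The exterior potential is
$$\Phi=-\sum_{L,m}\frac{4\pi}{2L+1}\,\frac{Q_{Lm}Y_{Lm}}{r^{L+1}}.\tag{C1}$$

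Alice's profile $S_A$ vanishes for $u>R$. For $u<-R$ it is the projection of $\int\delta T_A^{ij}d^3x$ in the static phase, which is zero by conservation. Hence $S_A$ is supported in $|u|\le R$.

The auxiliary source $-\partial_t\delta T_A$ is conserved and compactly supported. Its profile is $-\partial_uS_A$, and its time integral is Alice's static source. By Eq. (12), its phase in a static harmonic potential $\Psi$ is $-\int\varrho\,\Psi\,d^3x$. Constant and linear $\Psi$ are pure gauge, so $Q_{Lm}=0$ for $L<2$.

For $L\ge2$, let $P=r^LY_{Lm}$, and choose a polynomial $p$ with $p'(u)=U_{L-1}(u/R)$. Its leading coefficient is $\kappa=(2/R)^{L-1}/L$. We evaluate the phase of the auxiliary source in the wave $p\,\mathsf Y[P]$ in two gauges. By Eq. (A6), it equals $(-1)^L\kappa k_LQ_{Lm}$. By Eq. (A3) and an integration by parts, it also equals
$$\frac12\int d\Omega\,du\;U_{L-1}(u/R)\,\mathsf Y_{ij}[P]\,S_{A,ij}.$$
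Because $S_A$ is supported in $|u|\le R$, this is the phase of Alice's own source in the wave $p_{L-1}\mathsf Y[P]$. Equations (A4), (A7) and (A8) now give
$$N_A\ge\sum_{L,m}\frac{8L\,\kappa^2k_L^2\,Q_{Lm}^2}{\pi^2R^2\sigma_L}=\sum_{L,m}\frac{2\pi\,Q_{Lm}^2}{\theta_L\nu_L(2L+1)^2R^{2L}}.\tag{C2}$$
In view of Eq. (C1), this is Eq. (14).

For sharpness, use the source (B2) with $\dot b\propto(1-t^2/R^2)_+^{L-1/2}$ and $b=0$ at late times. By Eq. (B3) and Poisson's integral, $f_S$ is a real multiple of $p_{L-1}\mathsf Y[P]$ when $\hat\chi=1$. Linear combinations of these sources therefore give equality in Eq. (A4). After smoothing as in Appendix B, they approach equality for any finite set of prescribed multipoles.

## Appendix D: Comparison of the two diamonds

Put Bob's center on the $z$ axis, and let $r'$ be the distance from it. Write the same potential in two ways:
$$\Phi=\sum_{L,m}\phi_{Lm}\frac{R_A^L}{r^{L+1}}\,Y_{Lm}=\sum_{\ell,m}\psi_{\ell m}\frac{r'^{\,\ell}}{R_B^{\ell+1}}\,Y_{\ell m},$$
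where each set of harmonics refers to its own center. The surface integrals in Eqs. (14) and (4) are then $\sum_m\phi_{Lm}^2$ and $\sum_m\psi_{\ell m}^2$. The addition theorem for solid harmonics [20] gives
$$\psi_{\ell m}=\sum_L(-1)^{\ell+m}\sqrt{\frac{2L+1}{2\ell+1}}\;\frac{(\ell+L)!\;\beta^{\ell+1}\alpha^L\,\phi_{Lm}}{\sqrt{(\ell+m)!\,(\ell-m)!\,(L+m)!\,(L-m)!}}.\tag{D1}$$

For $m=0$, the map from $\phi_{L0}/\sqrt{\theta_L\nu_L}$ to $\sqrt{\theta_{\ell+1}\nu_\ell}\,\psi_{\ell0}$ is the matrix $X$ of Eq. (16), up to the signs of its rows. For $m\ne0$ the entries are smaller in modulus, since $(\ell+m)!(\ell-m)!\ge\ell!^2$. Different values of $m$ do not mix. Hence $I\le\|X\|^2N_A$. The constant is optimal because Appendix C realizes any finite sequence $\phi_{L0}$ with $N_A$ arbitrarily close to its bound.

**Proof of Eq. (17).** For $j,k\ge0$, define
$$\tilde X_{jk}=\frac{(j+k+3)!\;\beta^{j+2}\alpha^{k+2}}{\sqrt{j!\,(j+3)!\,k!\,(k+3)!}}.$$
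Using $\nu_\ell/\ell!^2=1/[(\ell-2)!\,(\ell+2)!]$, we find
$$\left(\frac{X_{\ell L}}{\tilde X_{\ell-1,L-2}}\right)^2=\theta_{\ell+1}\theta_L\,\frac{\ell-1}{2\ell+1}\,\frac{2L+1}{L+2}<1 .$$
All entries are positive, so $\|X\|\le\|\tilde X\|$.

Let $s_A=\alpha+\beta e^{-\mu}$ and $s_B=\beta+\alpha e^{-\mu}$. The definition of $\mu$ implies $s_As_B=e^{-\mu}$, and therefore
$$s_B(1-\alpha s_A)=\beta,\qquad s_A(1-\beta s_B)=\alpha .$$
For the positive vectors $v_k(s)=s^k\sqrt{(k+3)!/k!}$, the binomial series gives
$$\sum_k\tilde X_{jk}\,v_k(s_A)=\frac{\alpha^2s_B^4}{\beta^2}\,v_j(s_B),\qquad\sum_j\tilde X_{jk}\,v_j(s_B)=\frac{\beta^2s_A^4}{\alpha^2}\,v_k(s_A).$$
By Schur's test, the squared norm is at most the product of the two prefactors. Thus $\|\tilde X\|^2\le(s_As_B)^4=e^{-4\mu}$.

**Proof of Eq. (18).** We have $X_{22}^2\le\|X\|^2\le\sum_{\ell,L}X_{\ell L}^2$. The last series converges for small $\alpha$ and $\beta$, and equals $X_{22}^2[1+O(\alpha^2+\beta^2)]$. Inserting $\theta_2=9\pi/32$, $\theta_3=75\pi/256$ and $\nu_2=1/6$ gives $X_{22}^2=675\pi^2\alpha^4\beta^6/8192$.

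**Proof of Eqs. (6) and (19).** For a pure quadrupole only the column $L=2$ enters, and the optimal constant is
$$\sum_{\ell\ge2}X_{\ell2}^2=\frac{15\pi}{256}\,\alpha^4\sum_{\ell\ge2}\frac{\theta_{\ell+1}\,\sigma_\ell}{2\ell+1}\,\beta^{2\ell+2}.\tag{D2}$$
The ratio of the term $\ell=k+3$ to the term $\ell=k+2$ is
$$\frac{(k+\frac52)(k+\frac72)(k+5)}{(k+3)(k+4)(k+1)}\,\beta^2 .$$
The sum therefore equals $X_{22}^2\,{}_3F_2(\frac52,\frac72,5;3,4;\beta^2)$. For the axial quadrupole, multiplying it by the bound $128\,\Delta Q^2/(15\pi R_A^4)$ from Eq. (14) gives Eq. (6).

Finally, $\theta_{\ell+1}(\ell-1)/(2\ell+1)<1/2$, and
$$\sum_{\ell\ge1}\ell(\ell+1)(\ell+2)\,\beta^{2\ell+2}=\frac{6\beta^4}{(1-\beta^2)^4}.$$
Hence
$$\sum_{\ell\ge2}X_{\ell2}^2\le\frac{45\pi}{256}\left(\frac\alpha{1-\beta}\right)^4\left(\frac\beta{1+\beta}\right)^4\le\frac{45\pi}{4096}\left(\frac{R_A}{D-R_B}\right)^4 .$$
As $\beta\to1$, the sum is dominated by large $\ell$, where $\theta_{\ell+1}(\ell-1)/(2\ell+1)\to1/2$. Both inequalities then become asymptotic equalities, which shows that the constant $45\pi/4096$ is optimal.
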